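\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ws}{W^{s}}
\newcommand{\Wu}{W^{u}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}

\title[Saddle hyperbolicity on K\"ahler surfaces]{Saddle hyperbolicity implies Axiom A\\ for automorphisms of compact K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an automorphism of positive entropy of a compact K\"ahler surface, and suppose that the support of its measure of maximal entropy is a hyperbolic set. We prove that, outside the periodic curves of $f$, the only other non-wandering points are finitely many sinks and sources. When there is no periodic curve, $f$ is therefore Axiom A and structurally stable. In all cases the surface is a torus or is rational. The main step is to show that, near the support, the Julia sets consist only of local stable and unstable manifolds.
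\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
A polynomial automorphism of $\C^2$ of positive entropy has two Julia sets. The larger one, $J$, is the set where neither the forward nor the backward iterates are normal. The smaller one, $J^*$, is the support of the measure of maximal entropy, and is also the closure of the saddle periodic points \cite{BLS93}. Bedford and Smillie \cite{BS91} proved that the map is Axiom A when $J$ is hyperbolic. Hyperbolicity of $J^*$ alone is much harder to exploit, since it says nothing about orbits once they have left a neighborhood of $J^*$. After work of Forn{\ae}ss \cite{For06} and of Guerini and Peters \cite{GP18}, Dujardin \cite{Duj20} proved that it is nevertheless sufficient. Here we answer the same question for automorphisms of compact K\"ahler surfaces, where there is no region at infinity to absorb the orbits.

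Throughout, $X$ is a compact connected K\"ahler surface and $f$ is a holomorphic automorphism of $X$ of positive topological entropy. We write $T^+$ and $T^-$ for the Green currents of $f$, and $\mu=T^+\wedge T^-$ for its measure of maximal entropy (see Section~\ref{ss:green}). We set
\[
J^\pm=\supp T^\pm,\qquad F^\pm=X\setminus J^\pm,\qquad J^*=\supp\mu .
\]
The map $f$ has finitely many periodic irreducible curves, and $\EE$ denotes their union. Sinks and sources are attracting and repelling periodic points.

\begin{MainThm}\label{t:main}
Assume that $J^*$ is a hyperbolic set. Then $J^*$ is a basic set disjoint from $\EE$, and the non-wandering points outside $J^*\cup\EE$ are finitely many sinks and sources. More precisely, the following assertions hold for $f$, and likewise for $f^{-1}$.
\begin{itemize}
\item[$(i)$] $J^+\cap J^-\subset J^*\cup\EE$.
\item[$(ii)$] Every point of $J^+\setminus\EE$ is a source or lies in the stable manifold of a point of $J^*$.
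\item[$(iii)$] The set $F^+$ has finitely many connected components. On each of them the iterates $f^n$ converge locally uniformly, either to the orbit of a sink or to $\EE$.
\end{itemize}
\end{MainThm}

By a theorem of Katok \cite{Kat80}, $J^*$ is contained in the closure of the saddle points, so the theorem applies whenever this closure is hyperbolic. The curve $\EE$ has to be set aside, because blowing up a sink does not affect $J^*$ and may create a curve of non-hyperbolic points.

Without hyperbolicity there can be open sets of recurrent points far from $J^*$. McMullen found Siegel discs on K3 surfaces and on rational surfaces \cite{McM02,McM07}, and Cao recently found Herman rings on projective K3 surfaces \cite{Cao26}. By Theorem~\ref{t:main}, none of these automorphisms is hyperbolic on $J^*$.

Recall that a diffeomorphism is \emph{Axiom A} if its non-wandering set is hyperbolic and is the closure of the periodic points. It is \emph{$C^1$-structurally stable} if it is topologically conjugate to all $C^1$-close diffeomorphisms. Theorem~\ref{t:main} shows that both properties can be read off from $J^*$.

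\begin{MainThm}\label{t:stability}
If $f$ has no periodic curve, the following conditions are equivalent:
\begin{itemize}
\item[$(a)$] $J^*$ is hyperbolic;
\item[$(b)$] $f$ is Axiom A, and its stable and unstable manifolds intersect transversely;
\item[$(c)$] $f$ is $C^1$-structurally stable.
\end{itemize}
\end{MainThm}

The earlier results closest to ours in the compact setting concern the case where $\mu$ is large. Ghys \cite{Ghy95} proved that a holomorphic Anosov diffeomorphism of a compact complex surface is a linear automorphism of a torus. Cantat and Dupont \cite{CD20}, and Filip and Tosatti \cite{FT21}, proved that $f$ is a Kummer example when $\mu$ is absolutely continuous. These theorems do not apply to a hyperbolic set $J^*\neq X$, which has zero volume. We obtain the following extension of Ghys' theorem.

\begin{MainThm}\label{t:classification}
Assume that $J^*$ is hyperbolic. Then either $X$ is a complex torus and $f$ is a linear Anosov automorphism, or $X$ is rational and $f$ has wandering points. In particular, $J^*$ is never hyperbolic on a K3 or an Enriques surface.
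\end{MainThm}

We do not construct examples for the second alternative. The automorphisms with sinks and sources studied by Bedford and Kim \cite{BK09} and by McMullen \cite{McM07} are natural candidates.

\subsection{The Julia sets near $J^*$}
The theory in $\C^2$ relies on non-negative Green functions that vanish on the Julia set, and on the fact that the Jacobian determinant is constant. Neither is available on a compact surface. The difficulty is that an unstable manifold leaving a neighborhood of $J^*$ could return arbitrarily close to $J^*$ without meeting it. The next theorem excludes this. We denote by $\Ws_\delta(J^*)$ and $\Wu_\delta(J^*)$ the unions of the local stable and unstable manifolds of radius $\delta$ of the points of $J^*$.

\begin{MainThm}\label{t:local}
Assume that $J^*$ is hyperbolic. Then $J^*$ has local product structure, and for every small $\delta>0$ it has a neighborhood $N$ such that
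\[
J^+\cap N\subset\Ws_\delta(J^*),\qquad J^-\cap N\subset\Wu_\delta(J^*).
\]
\end{MainThm}

Our main tool is a function $\psi$ on $X$ that is strictly subharmonic along every curve, not contained in $\EE$, on which both Green currents vanish. We apply the maximum principle to it twice. At a maximum of $\psi$ on $J^-$, we get Theorem~\ref{t:local} near one point, and hyperbolicity then spreads it to all of $J^*$. At a maximum of a variant of $\psi$ on the limit set of the unstable manifolds, we get a periodic point.

\subsection{Organization of the paper}
Section~\ref{s:green} contains the facts about Green currents that hold without hyperbolicity. Section~\ref{s:hyperbolic} establishes the local product structure of $J^*$ and proves Theorem~\ref{t:local}. In Section~\ref{s:proofs} we determine where the unstable manifolds accumulate, and deduce Theorems~\ref{t:main}, \ref{t:stability} and~\ref{t:classification}.

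\section{Green currents on K\"ahler surfaces}\label{s:green}

\subsection{Green currents}\label{ss:green}
Let $\log\lambda>0$ be the entropy of $f$. We use the following results of Cantat \cite{Can01} and of Dinh and Sibony \cite{DS05,DS10}; see also the survey \cite{Can14}.
\begin{itemize}
\item There are nef classes $\theta^\pm\in H^{1,1}(X,\mathbb R)$ with $f^*\theta^\pm=\lambda^{\pm1}\theta^\pm$ and $\theta^+\cdot\theta^-=1$. The class $\theta^\pm$ contains a unique closed positive current $T^\pm$. This current has continuous local potentials $G^\pm$, and $f^*T^\pm=\lambda^{\pm1}T^\pm$.
\item For every smooth closed real $(1,1)$-form $\alpha$, the forms $\lambda^{-n}(f^n)^*\alpha$ converge to $(\alpha\cdot\theta^-)T^+$, with uniform convergence of suitable local potentials.
\item The probability measure $\mu=T^+\wedge T^-$ is invariant, ergodic and hyperbolic, and has entropy $\log\lambda$.
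\end{itemize}
Replacing $f$ by $f^{-1}$ exchanges the signs $+$ and $-$. We will usually state only one of two symmetric assertions.

If $\xi$ is a holomorphic map from a Riemann surface to $X$, then $\xi^*T^\pm=dd^c(G^\pm\circ\xi)$ is a positive measure without atoms. Currents with continuous potentials give no mass to pluripolar sets \cite{BT82}. Therefore
\begin{equation}\label{e:nonpolar}
\text{no non-empty relatively open subset of $J^\pm$ is pluripolar.}
\end{equation}
The next lemma is classical \cite{BS91,Can01}.

\begin{Lemma}\label{l:equidistribution}
Let $\xi:\D\to X$ be holomorphic, and let $\chi\geq0$ be smooth with compact support in $\D$. Then the currents $S_n=\lambda^{-n}(f^n\circ\xi)_*(\chi[\D])$ converge to $c\,T^-$, where $c=\int\chi\,\xi^*T^+$.
\end{Lemma}

\begin{proof}
For every smooth closed $(1,1)$-form $\alpha$ we have $\langle S_n,\alpha\rangle\to c\,(\alpha\cdot\theta^-)$. Applying this to a K\"ahler form and to a larger cut-off function, we see that the area of $f^n\circ\xi$ over $\supp\chi$ is $O(\lambda^n)$. By the Cauchy--Schwarz inequality, $dS_n$ has mass $O(\lambda^{-n/2})$. So every limit of $S_n$ is a closed positive current in the class $c\,\theta^-$, and equals $c\,T^-$ by uniqueness.
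\end{proof}

\subsection{Periodic curves}
The class $\theta=\theta^++\theta^-$ is nef and $\theta^2=2$. By theorems of Boucksom \cite[Th.~3.17]{Bou04} and of Collins and Tosatti \cite[Th.~1.1]{CT15}, there are only finitely many irreducible curves $C$ with $\theta\cdot C=0$, and $\theta$ contains a K\"ahler current with analytic singularities exactly along their union. The condition $\theta\cdot C=0$ means $\theta^+\cdot C=\theta^-\cdot C=0$. It is invariant under $f$, and it holds for periodic curves. Hence this union is $\EE$.

Write the K\"ahler current as $T^++T^-+dd^c\psi$. Since $T^\pm$ have continuous potentials, we obtain a continuous function $\psi:X\to[-\infty,0]$ and a K\"ahler form $\kappa$ such that
\begin{equation}\label{e:psi}
dd^c\psi\geq\kappa-T^+-T^-,\qquad \psi^{-1}(-\infty)=\EE .
\end{equation}
Let $d$ be a Hermitian distance on $X$. Cutting off the logarithm in charts, we also obtain for each $q\in X$ a function $\ell_q\leq0$, smooth outside $q$, with
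\begin{equation}\label{e:ell}
dd^c\ell_q\geq-A\kappa,\qquad |\ell_q-\log d(\cdot,q)|\leq A,
\end{equation}
where the constant $A$ does not depend on $q$.

\subsection{Normality}
Outside $J^+\cup J^-$, the iterates of $f$ are known to be normal modulo periodic curves, by work of Dinh--Sibony, Moncet and Ueda (see \cite{Can14}). We need a one-sided version. Its proof uses the Schwarz lemma as in Sibony \cite{Sib81}.

\begin{Lemma}\label{l:normal}
Let $q\in X\setminus\EE$.
\begin{itemize}
\item[$(i)$] For every $z\in F^+$ and every neighborhood $V$ of $q$, there are a ball $B$ centered at $z$ and a neighborhood $V'$ of $q$ with the following property: if $n\geq0$ and $f^n(B)$ meets $V'$, then $f^n(B)\subset V$.
\item[$(ii)$] Let $Y$ be a connected complex manifold, $\iota:Y\to F^+$ a holomorphic map, and $n_k\geq0$. If $f^{n_k}\circ\iota\to q$ on a non-empty open subset of $Y$, then $f^{n_k}\circ\iota\to q$ locally uniformly on $Y$.
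\end{itemize}
\end{Lemma}

\begin{proof}
Let $B_0\Subset F^+$ be a coordinate ball centered at a point $z_0$, and put $q_0=f^n(z_0)$. On $B_0$ we have $(f^n)^*(T^++T^-)=\lambda^{-n}T^-$. By \eqref{e:psi} and \eqref{e:ell}, the function
\[
v=(\ell_{q_0}+A\psi)\circ f^n+A\lambda^{-n}G^-
\]
is plurisubharmonic on $B_0$. It is bounded above independently of $n$, and $v(z)\leq\log|z-z_0|+O(1)$ near $z_0$. The maximum principle on the lines through $z_0$ gives $v(z)\leq\log|z-z_0|+C$, with $C$ independent of $n$. Letting $z\to z_0$, we get
\[
\|df^n(z_0)\|\leq C'e^{-A\psi(f^n(z_0))},
\]
where $C'$ is uniform for $z_0$ in a compact subset of $F^+$.

For $(i)$, we may assume that $V=B(q,2\rho)$ and that $\overline V\cap\EE=\varnothing$. Then $\|df^n\|$ is bounded by a constant $C''$ at all points near $z$ that $f^n$ maps into $V$. It suffices to take $V'=B(q,\rho)$ and $B$ of diameter less than $\rho/C''$.

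By $(i)$ and Vitali's theorem, the set of points of $Y$ near which $f^{n_k}\circ\iota$ converges uniformly to $q$ is non-empty, open and closed. This proves $(ii)$.
\end{proof}

\subsection{Isolated intersections}

\begin{Lemma}\label{l:isolated}
Every isolated point of $J^+\cap J^-$ belongs to $J^*$.
\end{Lemma}

\begin{proof}
Suppose that there is a coordinate ball $B$ with $B\cap J^+\cap J^-=\{0\}$ and $\mu(B)=0$. Let $\chi\geq0$ be smooth, compactly supported in $B$, and equal to $1$ near $0$. For a complex affine map $g$ close to the identity, set
\[
m(g)=\int\chi\,T^+\wedge g^*T^- .
\]
We claim that $m(g)=m(\mathrm{id})=0$.

The compact set $Y=J^+\cap\supp d\chi$ is disjoint from $J^-$. The $1$-form $\gamma=d^cG^-$ is smooth and closed on $B\setminus J^-$. Near $Y$, the map $g$ is homotopic to the identity through maps with values in $B\setminus J^-$. Hence $g^*\gamma-\gamma$ is exact near $Y$. Integrating by parts,
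\[
m(g)-m(\mathrm{id})=\int(G^-\circ g-G^-)\,dd^c\chi\wedge T^+=-\int d\chi\wedge(g^*\gamma-\gamma)\wedge T^+ .
\]
The last integral vanishes, because $d\chi\wedge T^+$ is a closed current supported in $Y$.

Now average $g^*T^-$ over $g$, against a smooth density that is positive at the identity and has small support. The result is a smooth positive form $\omega$ with $\int\chi\,T^+\wedge\omega=0$. If $\omega(0)$ were degenerate, the positive measures $T^-(w,\bar w)$ would vanish near $0$ for an open set of constant vectors $w$, and $T^-$ would vanish near $0$. So $\omega$ is strictly positive near $0$. It follows that $T^+=0$ near $0$, a contradiction.
\end{proof}

\section{Hyperbolic invariant sets}\label{s:hyperbolic}

\subsection{Hyperbolicity}
From now on we assume that $J^*$ is hyperbolic, with splitting $TX|_{J^*}=E^s\oplus E^u$. We refer to \cite{KH95} for the general theory, and to \cite{BS91} for the holomorphic case.

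The two bundles are complex, since they are characterized by growth rates and $df$ is complex linear. Their ranks are constant, because $\mu$ is ergodic, and non-zero, because its entropy is positive. So both are complex line bundles.

We take $d$ to be the distance of an adapted Hermitian metric, and let $M\geq2$ be a Lipschitz constant for $f$ and $f^{-1}$. For $a\in J^*$ and small $\delta>0$, let $\Ws_\delta(a)$ and $\Wu_\delta(a)$ be the closed discs of radius $\delta$ about $a$ in its stable and unstable manifolds. They are embedded holomorphic discs that depend continuously on $a$. They are contracted by a factor $\nu<1$ under $f$ and $f^{-1}$ respectively. The whole manifold $\Wu(a)$ is the image of an injective holomorphic immersion $\xi:\C\to X$, which we call an \emph{unstable leaf}. The union of the unstable leaves is denoted by $\Wu(J^*)$.

\begin{Lemma}\label{l:vanishing}
Every unstable leaf $\xi$ satisfies $\xi^*T^-=0$.
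\end{Lemma}

\begin{proof}
The potentials of $T^-$ are bounded, so its mass on the discs $\Wu_\delta(b)$, $b\in J^*$, is uniformly bounded. For large $n$, the map $f^{-n}\circ\xi$ sends a given compact subset of $\C$ into such a disc. Since $\xi^*T^-=\lambda^{-n}(f^{-n}\circ\xi)^*T^-$, the lemma follows.
\end{proof}

\subsection{Local product structure}
For projective surfaces, most of this subsection follows from the laminar structure of the Green currents \cite{BLS93,Can01,Duj06}. We adapt the arguments of those papers, using hyperbolicity in place of projectivity.

\begin{Lemma}\label{l:graphs}
We have $J^-=\overline{\Wu(J^*)}$. Moreover, let $(x,y)$ be coordinates defined near a closed bidisc $\overline\D{}^2\subset X$, such that $\overline\D\times\{0\}$ is a disc in an unstable leaf. For every $\epsilon>0$ there is a non-zero finite positive measure $\sigma$, on the set of holomorphic functions $\varphi:\D\to\C$ with $|\varphi|<\epsilon$, such that
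\begin{equation}\label{e:graphs}
\int[\,y=\varphi(x)\,]\,d\sigma(\varphi)\leq T^-\quad\text{on }\D^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Take a finite open cover of $J^*$ by sets of diameter less than an expansivity constant. Its entropy is that of $f|_{J^*}$, namely $\log\lambda$. By subadditivity, at least $\lambda^n$ elements of its $n$-th dynamical refinement are needed to cover $J^*$. Hence there is $\epsilon_0>0$ such that, for every $n$, the set $J^*$ contains an $(n,\epsilon_0)$-separated subset with at least $\lambda^n$ points.

Fix $0<\rho<\min\{\delta,\epsilon_0\}/8$. By the pigeonhole principle, there are $c>0$ and $a_0\in J^*$ with the following property for infinitely many $n$. There are $\lceil c\lambda^n\rceil$ points $b_i\in J^*$, forming an $(n,\epsilon_0)$-separated set, such that each $\Ws_\rho(b_i)$ meets $\Wu_{\delta/4}(a_0)$ at a point $b_i'$.

By the inclination lemma, for large $n$ the set $f^n(\Wu_{\delta/2}(a_0))$ contains a disc $D_i$ of radius $\rho$ about $f^n(b_i')$. Its $C^1$ distance from $\Wu_\rho(f^n(b_i))$ tends to $0$ uniformly as $n\to\infty$, and its first $n$ preimages have radius at most $\rho$. The discs $D_i$ are pairwise disjoint: if $D_i$ met $D_j$, the orbits of $b_i$ and $b_j$ would stay $4\rho$-close up to time $n$.

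Apply Lemma~\ref{l:equidistribution} to $\Wu_\delta(a_0)$, with $\chi=1$ on $\Wu_{\delta/2}(a_0)$. We have $\lambda^{-n}\sum_i[D_i]\leq S_n$. Passing to the limit along a subsequence, we obtain a measure $\sigma_0$ on $J^*$ of mass $c$ such that
\begin{equation}\label{e:sigma0}
\int[\Wu_\rho(b)]\,d\sigma_0(b)\leq c'\,T^-,
\end{equation}
where $c'T^-=\lim S_n$. In particular $c'>0$, and so $J^-\subset\overline{\Wu(J^*)}$.

Now let $\overline\D\times\{0\}\subset\Wu(a)$. Choose $k$ such that $f^{-k}$ maps this disc into $\Wu_{\rho/2}(f^{-k}(a))$. Fix $b_0\in\supp\sigma_0$, and a point $b_1\in J^*$ close to $b_0$ whose forward orbit is dense in $J^*$. For all $b\in J^*$ near $b_0$, the disc $\Wu_\rho(b)$ crosses $\Ws_\delta(b_1)$ transversely. Choose $n$ large, with $f^n(b_1)$ very close to $f^{-k}(a)$. By the inclination lemma, $f^{n+k}(\Wu_\rho(b))$ contains the graph of a function $\varphi_b$ on $\D$, depending continuously on $b$, with $|\varphi_b|<\epsilon$.

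Since $(f^{n+k})_*T^-=\lambda^{n+k}T^-$, pushing \eqref{e:sigma0} forward and rescaling the measure gives \eqref{e:graphs}. Finally, \eqref{e:graphs} with $\epsilon\to0$ shows that $\Wu(J^*)\subset J^-$.
\end{proof}

\begin{Prop}\label{p:product}
Every unstable leaf $\xi$ satisfies $\supp\xi^*T^+=\xi^{-1}(J^*)$. Every transverse intersection of a stable leaf and an unstable leaf belongs to $J^*$. Moreover, $J^*\cap\EE=\varnothing$.
\end{Prop}

\begin{proof}
We first record a consequence of Lemma~\ref{l:graphs} for $f^{-1}$. Let $\zeta:(\C,0)\to X$ be a holomorphic germ through a point of a stable leaf, and suppose that it is not contained in the local branch $\{x=0\}$ of that leaf. We claim that
\begin{equation}\label{e:crossing}
0\in\supp\zeta^*T^+ .
\end{equation}
Indeed, Lemma~\ref{l:graphs} lets us write $G^+$ as the sum of $\int\log|x-\varphi(y)|\,d\sigma(\varphi)$ and a plurisubharmonic function. Thus $\zeta^*T^+$ dominates the $\sigma$-integral of the zero divisors of the functions $(x-\varphi(y))\circ\zeta$. By Hurwitz's theorem, all these functions vanish in a prescribed neighborhood of $0$ when $\epsilon$ is small. This proves \eqref{e:crossing}, and hence the inclusion $\xi^{-1}(J^*)\subset\supp\xi^*T^+$.

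Conversely, let $w\in\supp\xi^*T^+$. Take coordinates as in Lemma~\ref{l:graphs} centered at $\xi(w)$, and a cut-off function $\chi\geq0$ with small support that is positive at $\xi(w)$. The quantity
\[
I(\varphi)=\int\chi\,T^+\wedge[\,y=\varphi(x)\,]=\int_{\{y=\varphi(x)\}}G^+\,dd^c\chi
\]
is continuous in $\varphi$, and $I(0)>0$. For small $\epsilon$, \eqref{e:graphs} gives $\int\chi\,d\mu\geq\int I\,d\sigma>0$. So $\xi(w)\in J^*$.

This proves the first assertion. Together with \eqref{e:crossing}, it gives the second.

Finally, suppose that $a\in J^*\cap\EE$. A local branch of $\EE$ at $a$ cannot lie in both $\Ws_\delta(a)$ and $\Wu_\delta(a)$. By \eqref{e:crossing} or its symmetric version, $T^+$ or $T^-$ has positive mass on a component $C$ of $\EE$. This contradicts $\theta^\pm\cdot C=0$.
\end{proof}

Thus $J^*$ has local product structure. As it is transitive, it is a basic set. In particular, a point whose forward orbit stays close enough to $J^*$ lies in $\Ws(J^*)$, and a point whose full orbit stays close enough to $J^*$ lies in $J^*$.

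\subsection{Stray points}
We will use the following form of the maximum principle.

\begin{Lemma}\label{l:liouville}
Let $\xi:\C\to X$ be non-constant and holomorphic, let $B\subset X$ be a coordinate ball, and let $\Omega$ be a component of $\xi^{-1}(B)$. Let $v$ be continuous and bounded above on $\overline\Omega$, and subharmonic on $\Omega$. If $v\leq t$ on $\partial\Omega$, then $v\leq t$ on $\Omega$.
\end{Lemma}

\begin{proof}
By Liouville's theorem, $\Omega\neq\C$. The function $\max\{v,t\}$, extended by $t$ outside $\Omega$, is subharmonic and bounded above on $\C$. Hence it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
By symmetry, it is enough to consider $J^-$. Let $\PP=\Wu_\delta(J^*)$, which is a compact set. If $z\in\Wu_\delta(a)$ is close to a point $b\in J^*$, then $\Ws_\delta(b)$ crosses $\Wu_{2\delta}(a)$ close to $z$. The crossing point belongs to $J^*$ by Proposition~\ref{p:product}. Hence $J^*$ has an open neighborhood $N_0$ with
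\[
\PP\cap N_0\subset\Wu_{\delta/M}(J^*).
\]
Call a point \emph{stray} if it lies in $N_0\cap\Wu(J^*)$ but not in $\PP$. The inclusion above has two consequences.
\begin{itemize}
\item[(S1)] For an unstable leaf $\xi$, the set $\xi^{-1}(\PP\cap N_0)$ is open and closed in $\xi^{-1}(N_0)$. So being stray is a locally constant property on $\xi^{-1}(N_0)$.
\item[(S2)] If $z$ and $f(z)$ are in $N_0$, then $z$ is stray if and only if $f(z)$ is stray.
\end{itemize}
Since $J^-=\overline{\Wu(J^*)}$ and $\PP$ is closed, it suffices to prove that stray points do not accumulate on $J^*$.

\smallskip
\emph{Step 1: some point of $J^*$ has a neighborhood without stray points.}
Let $p$ be a maximum of $\psi|_{J^-}$. By \eqref{e:nonpolar}, $p\notin\EE$. Take a coordinate ball $B=\{|z|<s\}$ centered at $p$, with closure disjoint from $\EE$, and take $\epsilon_1>0$ with $\epsilon_1\,dd^c|z|^2\leq\kappa$ on $B$. The set
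\[
O=\big\{z\in B\ \big|\ \psi(z)-\epsilon_1|z|^2>\psi(p)-\epsilon_1s^2\big\}
\]
is a neighborhood of $p$.

Let $\xi$ be an unstable leaf, and let $\Omega$ be a component of $\xi^{-1}(B)$ such that $\xi(\Omega)\cap J^*=\varnothing$. By Lemma~\ref{l:vanishing} and Proposition~\ref{p:product}, both $\xi^*T^+$ and $\xi^*T^-$ vanish on $\Omega$. By \eqref{e:psi}, the function $(\psi-\epsilon_1|z|^2)\circ\xi$ is subharmonic on $\Omega$. Since $\xi(\C)\subset J^-$, it is at most $\psi(p)-\epsilon_1s^2$ on $\partial\Omega$. By Lemma~\ref{l:liouville}, $\xi(\Omega)\cap O=\varnothing$.

So every point of $O\cap\Wu(J^*)$ is joined to $J^*$ by a path that stays in its leaf and in $B$. Such points exist, and $s$ is arbitrarily small, so $p\in J^*$. We may then take $B\subset N_0$, and (S1) shows that $O$ contains no stray point. Fix $r_0>0$ with $B(p,2r_0)\subset O$.

\smallskip
\emph{Step 2: stray points stay away from certain stable discs.}
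For $b\in J^*$, put $d_b(z)=d(z,\Ws_\delta(b))$. Let $\tau_n(b)$ be the factor by which $df^n(b)$ multiplies lengths in the complex line $T_bX/E^s(b)$. There are constants $C\geq1$ and $\epsilon>0$ such that $\tau_n\geq C^{-1}e^{11\epsilon n}$. If $r>0$ is small enough, then for all $b\in J^*$ and $z\in B(b,r)$ we have $z\in N_0$ and
\begin{gather}
e^{-\epsilon}\tau_1(b)\,d_b(z)\leq d_{f(b)}(f(z))\leq e^{\epsilon}\tau_1(b)\,d_b(z),\label{e:conformal}\\
d(f(z),f(b))\leq\nu\,d(z,b)+2M\,d_b(z).\label{e:drift}
\end{gather}
The first estimate holds because $df$ acts conformally on the normal lines of the stable discs. The second follows by comparing $z$ with the nearest point of $\Ws_\delta(b)$.

We claim that there is $c>0$ with the following property for all large $n$. If $b\in J^*$ and $f^n(b)\in B(p,r_0)$, then
\begin{equation}\label{e:tube}
d_b(z)\geq c\,e^{-\epsilon n}/\tau_n(b)\qquad\text{for every stray }z\in B(b,r/2).
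\end{equation}
Suppose that $z\in B(b,r/2)$ violates this inequality. We have $\tau_k(b)\leq C\tau_n(b)$ for $k\leq n$. If $c$ is small, induction on $k\leq n$, using \eqref{e:conformal} and \eqref{e:drift}, gives
\[
d_{f^k(b)}(f^k(z))\leq Cc,\qquad d(f^k(z),f^k(b))\leq\nu^k\,\frac r2+\frac{2MCc}{1-\nu}<r .
\]
So the orbit of $z$ stays in $N_0$ up to time $n$. If $c$ is small and $n$ is large, then also $f^n(z)\in O$. By (S2) and Step~1, $z$ is not stray. This proves \eqref{e:tube}.

\smallskip
\emph{Step 3: no point $a\in J^*$ is a limit of stray points.}
There is $k_0$ such that every disc $\Wu_{r/2}(a')$, with $a'\in J^*$, contains a point of $J^*$ that enters $B(p,r_0)$ within $k_0$ forward iterates. To see this, intersect the disc with the local stable manifold of a nearby point that has a dense forward orbit, and use compactness of $J^*$.

For large $n$, apply this to $a'=f^n(a)$, and let $b$ be the image under $f^{-n}$ of the point obtained. Then $b\to a$ as $n\to\infty$. The orbits of $a$ and $b$ are $r/2$-close up to time $n$, so \eqref{e:conformal} gives
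\[
d_b(a)\leq r\,e^{\epsilon n}/\tau_n(b).
\]
Also, \eqref{e:tube} holds for this $b$, with $n$ replaced by some $n+k$ with $k\leq k_0$.

Let $B$ be a coordinate ball centered at $a$, with $\overline B\subset B(a,r/4)$. Near $\overline B$, the disc $\Ws_\delta(b)$ has a holomorphic equation $h=0$, where $|h|$ is comparable to $d_b$ with constants independent of $n$. Put $R=\log\tau_n(b)$, so that $R\geq10\epsilon n$ for large $n$. The two estimates on $d_b$ give, for large $n$,
\[
-\log|h(a)|\geq\tfrac45R,\qquad -\log|h|\leq\tfrac65R\ \text{ at all stray points of }\overline B .
\]
Property (S2) is symmetric in time, so Step~2 and this construction also apply to $f^{-1}$, with the same set $O$ and the same stray points. We obtain a point $b'$ close to $a$, an equation $h'=0$ of $\Wu_\delta(b')$, and a number $R'\geq10\epsilon n$, which satisfy the same two inequalities. Consider
\[
v=-\frac1R\log|h|-\frac1{R'}\log|h'| .
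\]
We have $v(a)\geq8/5$, so $v>3/2$ on a neighborhood of $a$. The discs $\Ws_\delta(a)$ and $\Wu_\delta(a)$ meet only at $a$. Hence $\max\{|h|,|h'|\}$ has a positive lower bound on $\partial B$, independent of $n$. Therefore, once $n$ is fixed and large, $v\leq3/2$ at all stray points of $\partial B$.

Let $\xi(w)\in B$ be stray, and let $\Omega$ be the component of $\xi^{-1}(B)$ containing $w$. By (S1), all points of $\xi(\overline\Omega)$ are stray. So $v\circ\xi$ is harmonic on $\Omega$, at most $12/5$ on $\overline\Omega$, and at most $3/2$ on $\partial\Omega$. By Lemma~\ref{l:liouville}, $v(\xi(w))\leq3/2$. Hence there are no stray points near $a$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{The limit set of the unstable manifolds}
Fix a small $\delta$ and a neighborhood $N$ as in Theorem~\ref{t:local}. Consider the invariant sets
\[
\LL=\Wu(J^*)\setminus J^*,\qquad K=J^-\setminus\Wu(J^*).
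\]
The set $K$ is compact, because $\Wu(J^*)=\bigcup_n f^n(J^-\cap N)$ is open in $J^-$. It is disjoint from $N$.

A point of $\Wu(J^*)\cap J^+$ has a backward iterate in $\Wu_\delta(J^*)\cap\Ws_\delta(J^*)$. The full orbit of that iterate stays $\delta$-close to $J^*$, so it belongs to $J^*$. Thus
\begin{equation}\label{e:LinF}
\LL\subset F^+ .
\end{equation}

Choose $\eta>0$ so small that the closed $2M\eta$-neighborhood of $J^*$ lies in $N$ and is an isolating neighborhood. Set
\[
\GG=\big\{z\in J^-\ \big|\ \eta\leq d(z,J^*)\leq M\eta\big\}.
\]
This is a compact subset of $\LL$, and every orbit in $\LL$ meets it.

\begin{Lemma}\label{l:K}
The set $K$ consists of the limits of the convergent sequences $f^{n_k}(z_k)$ with $z_k\in\GG$ and $n_k\to+\infty$. In particular, every forward orbit in $\LL$ converges to $K$.
\end{Lemma}

\begin{proof}
The maps $f^{-n}$ contract $J^-\cap N$ uniformly to $J^*$. So $f^n(\GG)\cap N=\varnothing$ for large $n$. The orbit of any limit as in the statement therefore avoids the interior of $N$, and that limit lies in $K$.

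Conversely, a point of $K$ is a limit of points of $\LL$, which we write as $f^{n_k}(z_k)$ with $z_k\in\GG$. For each $n_0$, the set $\bigcup_{n\leq n_0}f^n(\GG)$ lies in the compact subset $f^{n_0}(\Wu_\delta(J^*))$ of $\Wu(J^*)$. Hence $n_k\to+\infty$.
\end{proof}

\begin{Lemma}\label{l:components}
A component of $F^+$ meets $\LL$ if and only if its boundary meets $\Ws(J^*)$. There are finitely many such components, and they are periodic.
\end{Lemma}

\begin{proof}
Suppose that a component $U$ meets $\LL$. By \eqref{e:LinF}, it contains $\xi(\Omega)$ for some unstable leaf $\xi$ and some component $\Omega$ of $\C\setminus\xi^{-1}(J^*)$. So $\partial U$ meets $J^*$.

Suppose now that points $z_k\in U$ converge to $z\in\Ws(J^*)$. Replacing $U$ by an iterate, we may assume that the forward orbit of $z$ stays $\eta/2$-close to $J^*$. Since $\Ws(J^*)\subset J^+$, we have $z_k\notin\Ws(J^*)$. So there is a first time $n_k$ at which $d(f^{n_k}(z_k),J^*)\geq\eta$, and $n_k\to\infty$.

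Pass to a subsequence such that $f^{n_k}(z_k)$ converges to a point $y$. The backward orbit of $y$ stays $M\eta$-close to $J^*$, so $y\in\Wu(J^*)$, and hence $y\in\GG$. For all large $k$, the component $f^{n_k}(U)$ is the one containing $y$. Thus $U$ is periodic, it meets $\LL$, and its orbit contains one of the finitely many components that meet the compact set $\GG$.
\end{proof}

\begin{Prop}\label{p:finite}
The set $K\setminus\EE$ is finite.
\end{Prop}

\begin{proof}
Let $m$ be a common period of the components in Lemma~\ref{l:components}, and set $Z=\EE\cup\Fix(f^m)$. Every curve in $\Fix(f^m)$ is periodic, so $Z\setminus\EE$ is finite. We will prove that $K\subset Z$.

For small $\epsilon>0$, the function $\tilde\psi=\psi+\epsilon\sum_{q\in Z\setminus\EE}\ell_q$ satisfies
\[
dd^c\tilde\psi\geq\tfrac12\kappa-T^+-T^-,\qquad\tilde\psi^{-1}(-\infty)=Z .
\]
Suppose that $K\not\subset Z$. Then $\tilde\psi|_K$ attains its maximum at a point $q\notin Z$.

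\smallskip
\emph{Step 1: a piece of an unstable leaf collapses to $q$.}
By Lemma~\ref{l:K}, $q=\lim f^{n_k}(z_k)$ with $z_k\to z\in\GG$ and $n_k\to\infty$. By \eqref{e:LinF} and Lemma~\ref{l:normal}$(i)$, a subsequence of $f^{n_k}$ converges near $z$ to a holomorphic map $h$ with $h(z)=q$.

Let $\xi$ be an unstable leaf with $\xi(0)=z$, and let $\Omega$ be the component of $\C\setminus\xi^{-1}(J^*)$ containing $0$. Both $\xi^*T^+$ and $\xi^*T^-$ vanish on $\Omega$. Hence, near $0$ and for large $k$,
\[
dd^c(\tilde\psi\circ f^{n_k}\circ\xi)\geq\tfrac12(f^{n_k}\circ\xi)^*\kappa .
\]
In the limit, $dd^c(\tilde\psi\circ h\circ\xi)\geq\frac12(h\circ\xi)^*\kappa$ near $0$. By Lemma~\ref{l:K}, the map $h\circ\xi$ takes values in $K$. So the subharmonic function $\tilde\psi\circ h\circ\xi$ has a maximum at $0$, and is constant. It follows that $(h\circ\xi)^*\kappa=0$, that is, $h\circ\xi\equiv q$ near $0$. By Lemma~\ref{l:normal}$(ii)$,
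\begin{equation}\label{e:collapse}
f^{n_k}\circ\xi\to q\quad\text{locally uniformly on }\Omega .
\end{equation}

\emph{Step 2: an open set collapses to $q$.}
The set $\xi^{-1}(J^*)$ is the support of a non-zero measure without atoms, so $\partial\Omega$ is infinite. We can therefore find arbitrarily many pairwise disjoint compact segments $I_i\subset\C$, each having one endpoint in $\partial\Omega$ and otherwise contained in $\Omega$.

Fix finitely many of them, and let $j$ be large. The arc $f^j(\xi(I_i))$ starts on $J^*$ and, by Lemma~\ref{l:K}, ends close to $K$. So it contains a point $y_i\in\GG$. Let $D_i$ be the disc of radius $\eta/2$ about $y_i$ in its unstable leaf. It misses $J^*$, so it is contained in $f^j(\xi(\Omega))$. The diameter of $f^{-j}(D_i)$ in the leaf tends to $0$ as $j\to\infty$, so the discs $D_i$ are pairwise disjoint for large $j$. By \eqref{e:collapse}, $f^{n_k-j}\to q$ on each $D_i$ as $k\to\infty$.

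Since $\GG$ is compact, the pigeonhole principle provides a point $z^*\in\GG$ with the following property. For each $l\geq1$, there are an integer $j_l$ and $l$ pairwise disjoint discs as above, with centers within $1/l$ of $z^*$, on which $f^{n_k-j_l}\to q$.

By Lemma~\ref{l:normal}$(i)$, there is a ball $B$ centered at $z^*$ such that, for all large $l$, and all $k$ large depending on $l$, the map $f^{n_k-j_l}$ sends $B$ into a fixed coordinate ball centered at $q$. Let $h_l$ be a limit of these maps as $k\to\infty$, and let $h_\infty$ be a limit of the maps $h_l$.

Each coordinate of $h_l-q$ vanishes on the intersections with $B$ of $l$ disjoint discs. In a fixed smaller ball $B'\Subset B$, each of these discs has area bounded below by a positive constant. If some coordinate of $h_\infty-q$ were not identically zero, the Poincar\'e--Lelong formula would bound the areas in $B'$ of the zero sets of the corresponding coordinates of $h_l-q$, along the chosen subsequence. Hence $h_\infty\equiv q$.

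A diagonal argument now gives integers $m_l\to\infty$ with $f^{m_l}\to q$ on $B$. By Lemma~\ref{l:normal}$(ii)$, the same holds on the component $U$ of $F^+$ containing $z^*$. Since $f^m(U)=U$, we get
\[
f^m(q)=\lim_l f^{m_l}(f^m(z^*))=q .
\]
This contradicts $q\notin Z$.
\end{proof}

Applying the same results to $f^{-1}$, we see that $K'=J^+\setminus\Ws(J^*)$ is compact and that $K'\setminus\EE$ is finite. By \eqref{e:LinF} and its symmetric version,
\begin{equation}\label{e:intersection}
J^+\cap J^-\subset J^*\cup(K\cap K').
\end{equation}

\begin{Prop}\label{p:sinks}
Every point of $K\setminus\EE$ is a sink and belongs to $F^+$.
\end{Prop}

\begin{proof}
Let $q\in K\setminus\EE$. By Proposition~\ref{p:finite}, $q$ is isolated in $K$ and is fixed by some iterate $f^m$. If $q$ belonged to $J^+$, then by \eqref{e:intersection} it would be an isolated point of $J^+\cap J^-$ outside $J^*$. This is excluded by Lemma~\ref{l:isolated}, so $q\in F^+$.

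By Lemma~\ref{l:normal}$(i)$, all the maps $f^{mn}$, $n\geq0$, send a ball $B$ about $q$ into a coordinate ball whose closure meets $K$ only at $q$. We may assume that $B\cap J^*=\varnothing$. By Lemma~\ref{l:K}, every limit of these maps equals $q$ on $J^-\cap B$. By \eqref{e:nonpolar}, it equals $q$ on all of $B$. So $f^{mn}\to q$ locally uniformly on $B$, and $q$ is a sink.
\end{proof}

\subsection{The non-wandering set}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:product}, $J^*$ is a basic set disjoint from $\EE$. Assertion $(i)$ follows from \eqref{e:intersection} and Proposition~\ref{p:sinks}. Assertion $(ii)$ is Proposition~\ref{p:sinks} for $f^{-1}$.

To prove $(iii)$, let $U$ be a component of $F^+$. Its boundary lies in $J^+=\Ws(J^*)\cup K'$, and $K'$ is contained in a proper analytic subset $Z'$ of $X$. If $\partial U\subset Z'$, then $U$ contains the connected set $X\setminus Z'$. This gives $J^+\subset Z'$, contrary to \eqref{e:nonpolar}. So $\partial U$ meets $\Ws(J^*)$. By Lemma~\ref{l:components}, there are finitely many components, and each of them meets $\LL$.

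By Lemma~\ref{l:K} and Proposition~\ref{p:sinks}, the forward orbit of a point of $U\cap\LL$ converges either to the orbit of a sink outside $\EE$, or to $\EE$. If the first case occurs for some point, then by Lemma~\ref{l:normal}$(ii)$ the iterates converge locally uniformly on $U$ to the orbit of that sink.

Otherwise $\psi\circ f^n\to-\infty$ on $U\cap\LL$, which is a non-empty relatively open subset of $J^-$. Write $T^-=\Theta+dd^cu$, with $\Theta$ smooth and $u$ continuous. The functions $v_n=\psi\circ f^n+\lambda^{-n}u$ are uniformly bounded above, and $dd^cv_n\geq-\lambda^{-n}\Theta$ on $U$. Suppose that they do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\mathrm{loc}}(U)$ to a plurisubharmonic function, and the upper limit of that subsequence is finite outside a pluripolar set \cite{BT82}. So $U\cap\LL$ is pluripolar, contrary to \eqref{e:nonpolar}. Hence $f^n\to\EE$ locally uniformly on $U$, which proves $(iii)$.

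Finally, let $z\notin J^*\cup\EE$ be non-wandering. By $(i)$, it belongs to $F^+$ or to $F^-$. By $(iii)$, applied to $f$ or to $f^{-1}$, it is one of finitely many sinks and sources.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stability}]
Assume $(a)$. By Theorem~\ref{t:main}, the non-wandering set is the union of the basic set $J^*$ and finitely many sinks and sources. So $f$ is Axiom A. The stable manifolds of the sinks and the unstable manifolds of the sources are open, so the only intersections to check are between a stable and an unstable leaf of $J^*$. By \eqref{e:LinF}, these intersections lie in $J^*$, where the leaves are transverse. This proves $(b)$.

Robbin's theorem \cite{Rob71} shows that $(b)$ implies $(c)$. By Ma\~n\'e's theorem \cite{Man88}, condition $(c)$ implies that the non-wandering set is hyperbolic. This set contains $J^*$, so $(a)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classification}]
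If $J^*=X$, then $f$ is Anosov, and the first alternative holds by Ghys' theorem \cite{Ghy95}. If $J^*\neq X$, then the non-empty open set $X\setminus J^*$ is not covered by $\EE$ and finitely many points. By Theorem~\ref{t:main}, $f$ has wandering points.

Suppose in this case that $X$ is not rational. By Cantat's classification \cite{Can99,Can14}, $X$ is obtained by a finite, possibly empty, sequence of blow-ups from a torus, a K3 surface or an Enriques surface. It therefore carries a non-zero holomorphic section $s$ of $K_X^{\otimes2}$, unique up to a scalar. The density $|s|$ defines a finite measure of full support. The map $f$ multiplies this measure by a constant, and so preserves it. By Poincar\'e's recurrence theorem no point is wandering, which is a contradiction.
\end{proof}

\end{document}
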